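\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmK}{Kolyada--Misiurewicz--Snoha Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Hom}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Prob}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}


\title[Transitive interval maps of given modalities]
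{Transitive interval maps of given modalities and their topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous interval map has \emph{modality} $n$ if it has exactly $n$
turning points. For a finite set $S$ of positive integers let $\T_S$ be
the space of transitive interval maps whose modality belongs to $S$,
with the uniform metric. Kolyada, Misiurewicz and Snoha described the
connected components of such spaces and found noncontractible loops in
some of them, leaving their homotopy type open. We determine all these
spaces up to homeomorphism. If $S$ has $k$ elements, then $\T_S$ is
homeomorphic to the product of the sphere of dimension $k-1$ and the
separable Hilbert space. In particular, the transitive maps of one
modality form two copies of the Hilbert space, and those of two
modalities form a space with fundamental group $\mathbb Z$. The proof
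rests on the fact that transitive maps can be conjugated, continuously
in the map, to maps preserving the Lebesgue measure, whose transitivity
depends only on their turning values.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s:intro}

Transitivity is one of the basic ways in which a dynamical system can be
indecomposable. For a single map of the interval it is well understood.
Much less is known about \emph{families} of transitive maps. Can two of
them be joined by a path of transitive maps? Can a loop, or a sphere, of
transitive maps be shrunk to a point? These are questions about the
topology of a function space. They are delicate because transitivity is
neither an open nor a closed condition.

Let $I=[0,1]$ and let $\C$ be the space of continuous maps $I\to I$ with
the metric $\|f-g\|=\max|f-g|$. A map $f\in\C$ is \emph{transitive} if
the set $\bigcup_{j\ge0}f^j(U)$ is dense for every nonempty open set
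$U$. The simplest measure of the complexity of an interval map is the
number of its turning points.

\begin{definition}[Modality and sign]\label{d:mod}
A map $f\in\C$ is \emph{piecewise monotone of modality $n$} if $I$ can
be cut into $n+1$ intervals (\emph{laps}) on which $f$ is alternately
strictly increasing and strictly decreasing. The \emph{sign} of $f$ is
$+$ if $f$ increases on the first lap, and $-$ otherwise.
\end{definition}

\begin{definition}[Spaces $\T_S$]\label{d:TS}
Let $\T_n\subset\C$ be the space of transitive maps of modality $n$. For
a finite set $S$ of positive integers put $\T_S=\bigcup_{n\in S}\T_n$.
\end{definition}

The study of these spaces was started by Kolyada, Misiurewicz and Snoha
in \cite{kms15} and continued by them in \cite{kms16}. We recall some of
their results; they will not be used in our proofs.

\begin{thmK}
The space of all transitive maps of $I$ and the space of all piecewise
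monotone transitive maps of $I$ are contractible. Each space $\T_n$ has
two connected components. The space $\T_n\cup\T_{n+1}$ is connected and
contains a noncontractible loop, which can be contracted in
$\T_n\cup\T_{n+1}\cup\T_{n+2}$.
\end{thmK}

They compared this behavior with that of the sets
$R_n=\R^n\sm\R^{n-1}$, where $\R^0\subset\R^1\subset\cdots$, and left
open how far the comparison goes. Observe that a union of $k$ of the
sets $R_n$ has the homotopy type of the sphere $\Sph^{k-1}$. Thus the
problem is to find the homotopy type of $\T_S$, and to decide whether it
is the one predicted by this model.

Later progress concerns spaces in which the modality is unbounded. He,
Li and Yang \cite{hly20} proved that the space of all transitive
interval maps is homeomorphic to the separable Hilbert space $\ell_2$.
Fan, Li, Yang and Yang \cite{flyy} obtained results of this kind for
spaces defined by inequalities on the entropy. For bounded modality one
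can no longer deform a map by adding many small oscillations, and, as
far as we know, even the fundamental groups have not been computed.

A natural approach is to use the theorem of Parry \cite{par66}, by which
a transitive piecewise monotone map is conjugate to a map of constant
slope. M\'alek and Roth \cite{mr19} proved that this model depends
continuously on $f\in\T_n$. However, it is discontinuous when the
modality is allowed to change \cite{am15}, and it is exactly the changes
of modality that create the topology of $\T_S$. Therefore we use another
model, namely maps preserving the Lebesgue measure $\lambda$. It is
known that each transitive map is conjugate to such a map (see
\cite{bt20}). We show that the conjugacy can be chosen continuously,
also across changes of modality. The gain is that for these maps
transitivity is equivalent to the following simple condition.

\begin{definition}[Admissible maps]\label{d:adm}
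A map $f$ \emph{descends through} $a\in(0,1)$ if $f(x)>a>f(y)$ for some
$x<y$. It \emph{ascends through} $a$ if $f(x)<a<f(y)$ for some $x<y$. A
piecewise monotone map is \emph{admissible} if
\begin{enumerate}
\item[(A1)] it descends through every $a\in(0,1)$, and
\item[(A2)] for every $a\in(0,1)$ with $a\ne1/2$, it ascends through at
least one of the numbers $a$ and $1-a$.
\end{enumerate}
\end{definition}

Admissibility involves no iteration. It depends only on the values of
the map at the endpoints of its laps, and it survives if we raise the
maxima and lower the minima. This leads to a complete answer.

\begin{thmM}
Let $S$ be a set of $k$ positive integers, where $1\le k<\infty$. Then
$\T_S$ is homotopy equivalent to the sphere $\Sph^{k-1}$. Moreover,
$\T_S$ is homeomorphic to $\Sph^{k-1}\times\ell_2$.
\end{thmM}

So the answer depends only on the number of modalities, and they do not
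have to be consecutive. The following consequences are immediate.

\begin{corollary}\label{c:main}
\begin{enumerate}
\item Each component of $\T_n$ is homeomorphic to $\ell_2$.
\item If $m\ne n$, then the fundamental group of $\T_m\cup\T_n$ is
$\mathbb Z$, and all its higher homotopy groups vanish.
\item If $S$ has at least three elements, then $\T_S$ is simply
connected but not contractible.
\item If $\emptyset\ne S'\subsetneq S$, then $\T_{S'}$ can be contracted
to a point in $\T_S$.
\end{enumerate}
\end{corollary}

Here is the plan of the paper. Section~\ref{s:prelim} collects the known
results that we need. In Section~\ref{s:basic} we study maps preserving
the Lebesgue measure and reduce their space to a finite-dimensional one.
In Section~\ref{s:measures} we choose invariant measures of transitive
maps in a continuous way. Section~\ref{s:main} contains the proof of
Main Theorem and two applications.

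\section{Preliminaries}\label{s:prelim}

From now on $S$ is a nonempty finite set of positive integers and
$n=\max S$. Let $\Hom\subset\C$ be the set of increasing homeomorphisms
of $I$. It is convex, and it is a topological group in the uniform
metric.

A map of an interval $B$ onto itself is \emph{exact} if every
nondegenerate subinterval of $B$ is mapped onto $B$ by some iterate.

\begin{theorem}[\cite{bm85a,cm86}, see also Chapter~2 of
\cite{rue17}]\label{t:exact}
Let $f$ be transitive and piecewise monotone. Then either $f$ is exact,
or there is $c\in(0,1)$ such that $f([0,c])=[c,1]$, $f([c,1])=[0,c]$,
and $f^2$ is exact on $[0,c]$ and on $[c,1]$.
\end{theorem}

In both cases $I$ is covered by one or two closed intervals on which
$f^2$ is exact. We call them the \emph{exact pieces} of $f$. It follows
that the periodic points of $f$ are dense.

Let $\Prob$ be the space of Borel probability measures on $I$ with the
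weak$^*$ topology. We identify $\mu\in\Prob$ with its distribution
function $x\mapsto\mu([0,x])$. This makes $\Prob$ a compact convex
subset of $L^1(I)$, and we measure distances in $\Prob$ by the
$L^1$-norm $\|\cdot\|_1$. Nonatomic measures with full support
correspond to the elements of $\Hom$. For such measures, weak$^*$
convergence is the same as uniform convergence of distribution
functions.

A set-valued map $\Phi$ is \emph{lower semicontinuous} if the set
$\{x:\Phi(x)\cap U\ne\emptyset\}$ is open for every open $U$. A
\emph{selection} of $\Phi$ is a continuous map $\chi$ with
$\chi(x)\in\Phi(x)$ for all $x$.

\begin{theorem}[Michael \cite{mic56}]\label{t:michael}
Let $\Phi$ be a lower semicontinuous map from a metric space $X$ to the
nonempty closed convex subsets of a Banach space. Then every selection
of $\Phi$ over a closed subset of $X$ extends to a selection over $X$.
\end{theorem}

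\begin{theorem}[\cite{sma57,lac69}]\label{t:vietoris}
A continuous surjection between compact polyhedra, under which the
preimage of every point is a contractible polyhedron, is a homotopy
equivalence.
\end{theorem}

We will use standard properties of semialgebraic sets \cite{bcr98}. A
set defined by a first-order formula over the reals is semialgebraic.
Semialgebraic sets are locally contractible. A compact semialgebraic set
has a semialgebraic triangulation in which finitely many given
semialgebraic subsets are unions of open simplices.

We will also use standard properties of absolute neighborhood retracts,
or ANRs \cite{hu65}. Convex subsets of normed spaces and locally
contractible subsets of Euclidean spaces are ANRs, and so are finite
products and retracts of ANRs. A family of sets is \emph{discrete} if
every point has a neighborhood meeting at most one of its members.

\begin{theorem}[Toru\'nczyk \cite{tor81}, Henderson
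\cite{hen70}]\label{t:tor}
Let $X$ be a separable, completely metrizable ANR with a metric $d$.
Suppose that for every continuous $\varepsilon:X\to(0,\infty)$ and all
compact sets $\K_1,\K_2,\dots\subset X$ there are continuous maps
$G_j:\K_j\to X$ such that $d(G_j(x),x)<\varepsilon(x)$ and the family
$\{G_j(\K_j)\}$ is discrete. Then $X$ is an $\ell_2$-manifold. Homotopy
equivalent separable $\ell_2$-manifolds are homeomorphic.
\end{theorem}

\subsection{Parametrization with constant speed}\label{ss:speed}

A piecewise linear map $\gamma$ has \emph{constant slope} $V>0$ if
$|\gamma'|=V$ outside a finite set. For a piecewise monotone map $f$ we
define $\psi_f\in\Hom$ and $\gamma_f\in\C$ by
\[
\psi_f^{-1}(x)=\frac{\Var(f,[0,x])}{\Var(f,I)},\qquad
\gamma_f=f\circ\psi_f .
\]
Then $\gamma_f$ has constant slope $\Var(f,I)$, and it has the same
modality and sign as $f$. It ascends and descends through the same
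numbers as $f$. Notice that $\gamma_f$ is only a reparametrization of
$f$, and in general it is not conjugate to $f$.

If $f$ and $g$ have modality at most $n$, then computing the variation
lap by lap we get
\begin{equation}\label{e:var}
|\Var(f,[0,x])-\Var(g,[0,x])|\le 2(n+1)\|f-g\|.
\end{equation}
Hence $f\mapsto(\gamma_f,\psi_f)$ is a homeomorphism from the space of
maps of modality at most $n$ onto the product of its constant slope
subspace and $\Hom$. The inverse is
$(\gamma,\psi)\mapsto\gamma\circ\psi^{-1}$.

Denote by $\Gamma_n$ the space of surjective maps of constant slope and
modality at most $n$. Denote by $\A_S$ the space of admissible maps of
constant slope with modality in $S$. By (A1) admissible maps are
surjective, so $\A_S\subset\Gamma_n$.

\section{Basic facts about measure preserving maps}\label{s:basic}

Let $\Leb_S$ be the space of those maps from $\T_S$ that preserve
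$\lambda$. The goal of this section is to compare $\Leb_S$ with $\A_S$.
We start with the criterion announced in the introduction. Its proof is
close to the description of maps with dense periodic points by Barge and
Martin \cite{bm85b}.

\begin{lemma}\label{l:crit}
A piecewise monotone map $f$ preserving $\lambda$ is transitive if and
only if it is admissible.
\end{lemma}

\begin{proof}
Clearly, $f$ is surjective. Suppose that $f$ does not descend through
$a$, and put $x=\inf\{y:f(y)>a\}$. Then $f\le a$ on $[0,x]$ and $f\ge a$
on $[x,1]$. Since $\lambda$ is invariant, $x\le a$ and $1-x\le1-a$, so
$x=a$. Thus, $f$ does not descend through $a$ if and only if
\begin{equation}\label{e:nodesc}
f([0,a])\subset[0,a]\quad\text{and}\quad f([a,1])\subset[a,1].
\end{equation}
In the same way, $f$ does not ascend through $a$ if and only if
\begin{equation}\label{e:noasc}
f([0,1-a])\subset[a,1]\quad\text{and}\quad f([1-a,1])\subset[0,a].
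\end{equation}
If (A1) fails at $a$, then $[0,a]$ is invariant. If (A2) fails, then it
fails at some $a<1/2$, and $[0,a]\cup[1-a,1]$ is invariant. In both
cases $f$ is not transitive.

Conversely, let $U$ be an open interval whose orbit is not dense, and
let $E$ be the closure of this orbit. By the Poincar\'e Recurrence
Theorem, $f^m(U)$ meets $U$ for some $m\ge1$, so $\bigcup_jf^{jm}(U)$ is
an interval. Hence $E\ne I$ is a finite union of nondegenerate closed
intervals, and $f(E)\subset E$. The open set
$f^{-1}(\operatorname{int}E)\sm E$ has measure zero, so it is empty.
Therefore the closure $E'$ of $I\sm E$ is also invariant.

Let $J_1,\dots,J_r$ be the components of $E$ and $E'$, listed from left
to right. They belong alternately to $E$ and $E'$, and $r\ge2$. Each
$J_i$ is mapped into a component $J_{\pi(i)}$ of the same set. Since $f$
is surjective, $\pi$ is a permutation. By continuity,
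$|\pi(i+1)-\pi(i)|=1$. So $\pi$ either is the identity or reverses the
order. Write $J_1=[0,a]$. In the first case \eqref{e:nodesc} holds, and
(A1) fails. In the second case $J_1$ and $J_r$ are components of the
same set, so $r\ge3$. They are mapped into each other, so they have
equal lengths. Hence $a<1/2$, and \eqref{e:noasc} holds for both $a$ and
$1-a$. Thus (A2) fails.
\end{proof}

Next we describe the reparametrizations of a given map that preserve
$\lambda$. For $\gamma\in\Gamma_n$ let $\Psi(\gamma)$ be the set of
nondecreasing surjections $\psi\in\C$ such that $\gamma$ sends the
measure $d\psi$ to $\lambda$. This set is closed and convex. If
$\psi\in\Hom$, then $\psi\in\Psi(\gamma)$ exactly when
$\gamma\circ\psi^{-1}$ preserves $\lambda$.

Given a continuous function $w:I\to(0,\infty)$, put
\[
W_\gamma(y,t)=\sum_{s\le t,\ \gamma(s)=y}w(s),\qquad
\psi^w_\gamma(t)=\int_0^1\frac{W_\gamma(y,t)}{W_\gamma(y,1)}\,dy .
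\]

\begin{lemma}\label{l:weights}
For every such $w$ the map $\gamma\mapsto\psi^w_\gamma$ is a selection
of $\Psi$ with values in $\Hom$. The map $\Psi$ is lower semicontinuous.
\end{lemma}

\begin{proof}
If $\gamma$ has slope $V$, then $d\psi^w_\gamma$ has the positive
density $Vw(t)/W_\gamma(\gamma(t),1)$. By the change of variables on
each lap, its image under $\gamma$ is $\lambda$. So
$\psi^w_\gamma\in\Psi(\gamma)\cap\Hom$.

To prove continuity, let $\gamma_j\to\gamma$ in $\Gamma_n$ and fix $t$.
Let $N_j(y)$ and $N(y)$ be the numbers of preimages of $y$ under
$\gamma_j$ and $\gamma$. For all but finitely many $y$, every
$\gamma$-preimage of $y$ lies in the interior of a lap and differs from
$t$. It is then a limit of $\gamma_j$-preimages of $y$. Thus
$\liminf N_j\ge N$ almost everywhere. Moreover, by \eqref{e:var},
\[
\int N_j=\Var(\gamma_j,I)\longrightarrow\Var(\gamma,I)=\int N .
\]
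It follows that $N_j\to N$ in $L^1$. Along a suitable subsequence of any
given subsequence, for almost every $y$ we have $N_j(y)=N(y)$ for large
$j$. For those $y$ we get $W_{\gamma_j}(y,t)\to W_\gamma(y,t)$ and
$W_{\gamma_j}(y,1)\to W_\gamma(y,1)$. By the Dominated Convergence
Theorem, $\psi^w_{\gamma_j}(t)\to\psi^w_\gamma(t)$. The functions are
monotone and the limit is continuous, so the convergence is uniform.

Now let $\psi\in\Psi(\gamma)$. The map $\gamma$ sends null sets to null
sets, so $d\psi$ is absolutely continuous. Write its density as $V\rho$.
Then $\sum_{\gamma(s)=y}\rho(s)=1$ for almost every $y$, and
\[
\psi(t)=\int_0^1\sum_{s\le t,\ \gamma(s)=y}\rho(s)\,dy .
\]
Choose positive continuous functions $w_j$ converging to $\rho$ almost
everywhere. Then $\psi^{w_j}_\gamma\to\psi$ pointwise, and hence
uniformly. So the values of selections are dense in $\Psi(\gamma)$,
which implies lower semicontinuity.
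\end{proof}

\begin{proposition}\label{p:LA}
The map $f\mapsto\gamma_f$ is a homotopy equivalence $\Leb_S\to\A_S$.
Moreover, $\Leb_S$ is homeomorphic to a retract of $\A_S\times\Hom$.
\end{proposition}

\begin{proof}
By Subsection~\ref{ss:speed} and Lemma~\ref{l:crit}, the map
$f\mapsto(\gamma_f,\psi_f)$ is a homeomorphism of $\Leb_S$ onto
\[
\Leb'=\{(\gamma,\psi)\in\A_S\times\Hom:\psi\in\Psi(\gamma)\}.
\]
Let $\psi^1_\gamma$ be the selection from Lemma~\ref{l:weights} with
$w=1$. The homotopy $(\gamma,(1-s)\psi+s\psi^1_\gamma)$ retracts $\Leb'$
onto the graph of this selection. This proves the first claim.

The set $\Leb'$ is closed in $\A_S\times\Hom$. By
Theorem~\ref{t:michael} there is a continuous map $\chi$ on
$\A_S\times\Hom$ with $\chi(\gamma,\psi)\in\Psi(\gamma)$, such that
$\chi(\gamma,\psi)=\psi$ on $\Leb'$. Put
$d=\min\{1,\dist((\gamma,\psi),\Leb')\}$. The map
\[
(\gamma,\psi)\longmapsto
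\bigl(\gamma,\,(1-d)\chi(\gamma,\psi)+d\,\psi^1_\gamma\bigr)
\]
is the identity on $\Leb'$. Outside $\Leb'$ we have $d>0$, so its second
coordinate is strictly increasing. Hence it is a retraction onto
$\Leb'$.
\end{proof}

\section{Invariant measures of transitive maps}\label{s:measures}

In order to pass from $\T_S$ to $\Leb_S$ we need invariant measures that
depend continuously on the map. We will build them from cycles. By a
\emph{periodic measure} of $f$ we mean the uniform probability measure
on a cycle of $f$. Let $M(f)\subset\Prob$ be the closed convex hull of
the periodic measures of $f$. All its elements are $f$-invariant.

An individual cycle can be destroyed by a small perturbation. However,
for a transitive map some cycle with almost the same distribution always
survives.

\begin{lemma}\label{l:stable}
Let $f\in\T_S$, let $\mu$ be a periodic measure of $f$, and let
$\mathcal U$ be an open neighborhood of $\mu$. Then every $g\in\C$
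sufficiently close to $f$ has a periodic measure in $\mathcal U$.
Moreover, $\mathcal U$ contains periodic measures of $f$ of arbitrarily
large periods.
\end{lemma}

\begin{proof}
Let $x$ be a point of the cycle, $p$ its period, and $B$ an exact piece
containing $x$. The point $x$ has one or two sides in $B$, and $f^{2p}$
sends sides to sides. Hence $F=f^{4p}$ sends some side to itself. We may
assume that it is the right one. Then $F$ is increasing on an interval
$[x,y_0]$ with $y_0$ in the interior of $B$. We have $F(y)>y$ for all
$y\in(x,y_0]$, as otherwise $[x,y]$ would be invariant, contrary to
exactness. Therefore there are points $y_0>y_1>\cdots$ converging to $x$
with $F(y_{j+1})=y_j$. Put $K_j=[y_{j+1},y_j]$, so that
$F(K_{j+1})=K_j$.

Choose $N$ with $F^N(K_0)=B$. Then $F^{j+N}(K_j)=B$, while $K_j$ lies in
the interior of $B$. So, with $m_j=4p(j+N)$, there are $a_j,b_j\in K_j$
such that
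\begin{equation}\label{e:robust}
f^{m_j}(a_j)<a_j,\qquad f^{m_j}(b_j)>b_j .
\end{equation}

For $z\in K_j$ and $g\in\C$ let $\mu^g_z$ be the average of the point
masses at $g^i(z)$, $0\le i<m_j$. We have $F^l(z)\in K_{j-l}$ for
$l\le j$. Thus, given a neighborhood of $x$, the number of points
$F^l(z)$, $0\le l<j+N$, outside it is bounded independently of $j$ and
$z$. It follows that $\mu^f_z\to\mu$ as $j\to\infty$, uniformly in
$z\in K_j$.

Fix $j$ so large that $\mu^f_z\in\mathcal U$ for all $z\in K_j$. If $g$
is sufficiently close to $f$, then $\mu^g_z\in\mathcal U$ for all
$z\in K_j$, and \eqref{e:robust} holds for $g$. Hence $g^{m_j}(z)=z$ for
some $z\in K_j$, and $\mu^g_z$ is a periodic measure of $g$. If $g=f$,
then $z<F(z)<\dots<F^j(z)$, so the period of $z$ is larger than $j$.
\end{proof}

\begin{proposition}\label{p:select}
There is a continuous map $f\mapsto\mu_f$ from $\T_S$ to $\Prob$ such
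that every $\mu_f$ is $f$-invariant, nonatomic, and has full support.
\end{proposition}

\begin{proof}
Finite convex combinations of periodic measures are dense in $M(f)$. So,
by Lemma~\ref{l:stable}, the map $M$ is lower semicontinuous on $\T_S$.

Let $U_1,U_2,\dots$ be a base of $I$ consisting of nonempty open
intervals. Let $\mathcal G_j$ be the set of those $\nu\in\Prob$ for
which $\nu(U_j)>0$ and all atoms have mass less than $1/j$. This set is
open and convex. Moreover, $\mathcal G_j\cap M(f)$ is dense in $M(f)$.
Indeed, to any finite convex combination of periodic measures we can
add, with a small weight, the measure of a cycle meeting $U_j$. Then by
Lemma~\ref{l:stable} we can replace all these cycles by cycles of
periods larger than $j$.

We claim that for every selection $\mu$ of $M$ and every continuous
function $r:\T_S\to(0,\infty)$ there is a selection $\mu'$ of $M$ with
\begin{equation}\label{e:step}
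\mu'_f\in\mathcal G_j\quad\text{and}\quad\|\mu'_f-\mu_f\|_1<r(f)
\end{equation}
for all $f$. For one map $f_0$ a measure satisfying \eqref{e:step}
exists by density. By Theorem~\ref{t:michael} it is the value at $f_0$
of some selection. This selection satisfies \eqref{e:step} in a
neighborhood of $f_0$. All the conditions are convex, so a partition of
unity gives the required $\mu'$.

Start with any selection $\mu^0$ and with $r_0=1$. Given $\mu^{j-1}$ and
$r_{j-1}$, use the claim to choose a selection $\mu^j$ with values in
$\mathcal G_j$ and with $\|\mu^j_f-\mu^{j-1}_f\|_1<r_{j-1}(f)$. Then put
\[
r_j(f)=\min\bigl\{\tfrac12r_{j-1}(f),\
\tfrac13\dist(\mu^j_f,\Prob\sm\mathcal G_j)\bigr\}.
\]
The selections $\mu^j$ converge uniformly to a selection $\mu$. We have
$\|\mu_f-\mu^j_f\|_1\le2r_j(f)$, so $\mu_f\in\mathcal G_j$ for every
$j$. This means that $\mu_f$ is nonatomic and has full support.
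\end{proof}

\begin{corollary}\label{c:TL}
The inclusion $\Leb_S\to\T_S$ is a homotopy equivalence. Moreover,
$\T_S$ is homeomorphic to a retract of $\Hom\times\Leb_S$.
\end{corollary}

\begin{proof}
For $s\in[0,1]$ let $h_{f,s}\in\Hom$ be the distribution function of
$(1-s)\lambda+s\mu_f$, and put $f_s=h_{f,s}\circ f\circ h_{f,s}^{-1}$.
Then $f_s\in\T_S$ depends continuously on $(f,s)$, and $f_0=f$. If the
measure $(1-s)\lambda+s\mu_f$ is $f$-invariant, then $f_s$ preserves
$\lambda$. This happens when $s=1$, and for all $s$ when $f\in\Leb_S$.
So $f\mapsto f_1$ is a homotopy inverse of the inclusion. Finally, the
map $f\mapsto(h_{f,1},f_1)$ has the continuous left inverse
$(h,g)\mapsto h^{-1}\circ g\circ h$.
\end{proof}

\section{Main Theorem}\label{s:main}

By the results of the last two sections, $\T_S$ is homotopy equivalent
to $\A_S$. We are going to cover $\A_S$ by two contractible sets whose
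intersection is $\A_{S\sm\{n\}}$.

For a sign $\sigma$ let $e^\sigma=(e_0,\dots,e_{n+1})$ be the
alternating sequence $(0,1,0,\dots)$ if $\sigma=+$, and $(1,0,1,\dots)$
if $\sigma=-$. Call an index $i$ \emph{upper} if $e_i=1$ and
\emph{lower} if $e_i=0$.

\begin{definition}[Value sequences]\label{d:values}
Let $Q^\sigma$ be the set of sequences $v=(v_0,\dots,v_{n+1})$ such that
$\min v_i=0$, $\max v_i=1$, and $v_i\ge v_j$ whenever $i$ is upper and
$|i-j|=1$. For $v\in Q^\sigma$ put $V=\sum|v_{i+1}-v_i|$ and
$t_i=V^{-1}\sum_{j<i}|v_{j+1}-v_j|$. Let $q^\sigma(v)$ be the map that
sends $t_i$ to $v_i$ and is linear on each interval $[t_i,t_{i+1}]$.
\end{definition}

Here we allow equal consecutive values. The set $Q^\sigma$ is compact
and the map $q^\sigma:Q^\sigma\to\Gamma_n$ is continuous. Its image
consists of the maps of $\Gamma_n$ that have either modality $n$ and
sign $\sigma$, or modality less than $n$. Indeed, in the second case we
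can repeat the first and the last value as needed. Therefore the sets
$X^\sigma=\A_S\cap q^\sigma(Q^\sigma)$ are closed in $\A_S$, and
\begin{equation}\label{e:cover}
X^+\cup X^-=\A_S,\qquad X^+\cap X^-=\A_{S\sm\{n\}}.
\end{equation}

\begin{lemma}\label{l:fibers}
Every nonempty fiber of $q^\sigma$ is contractible.
\end{lemma}

\begin{proof}
Let $\gamma$ be piecewise monotone on $[a,1]$, where $a\le1$. Denote by
$D(a,m,\sigma)$ the set of sequences $a=t_0\le\dots\le t_m=1$ such that
$\gamma$ is monotone on the intervals $[t_i,t_{i+1}]$ in alternating
directions, starting with the direction $\sigma$. A degenerate interval
fits both directions. The formula $v_i=\gamma(t_i)$ identifies
$D(0,n+1,\sigma)$ with the fiber over $\gamma\in\Gamma_n$.

We show by induction on $m$ that $D(a,m,\sigma)$ is empty or
contractible. If $m=1$ or $a=1$, it has at most one point. Otherwise,
let $c$ be the right endpoint of the first lap of $\gamma$ in $[a,1]$ if
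this lap has the direction $\sigma$, and let $c=a$ if it does not. Then
always $t_1\le c$. Replace $t_i$ by $\max\{t_i,s\}$ for all $i\ge1$,
where $s$ runs from $a$ to $c$. The first interval stays in $[a,c]$, and
every other interval shrinks or becomes degenerate. So this is a
deformation retraction of $D(a,m,\sigma)$ onto its subset where $t_1=c$.
That subset is a copy of $D(c,m-1,-\sigma)$.
\end{proof}

\begin{lemma}\label{l:raise}
The set $(q^\sigma)^{-1}(X^\sigma)$ is contractible.
\end{lemma}

\begin{proof}
For $v\in Q^\sigma$ and $s\in[0,1]$ put $v^s=(1-s)v+se^\sigma$. This
does not decrease the values at upper indices and does not increase
those at lower indices. The value $1$ is attained by $v$ at an upper
index, and the value $0$ at a lower one. Hence $v^s\in Q^\sigma$. For
$s>0$ consecutive terms of $v^s$ are distinct, so $q^\sigma(v^s)$ has
modality $n\in S$.

The map $q^\sigma(v)$ descends through $a$ if and only if $v_i>a>v_j$
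for some $i<j$. We may then assume that $i$ is upper and $j$ is lower.
Indeed, if $i$ is lower, then $v_{i+1}\ge v_i>a$, so $i+1<j$ and we can
replace $i$ by $i+1$. Similarly, an upper $j$ can be replaced by $j-1$.
Now $v^s_i\ge v_i>a>v_j\ge v^s_j$, so $q^\sigma(v^s)$ also descends
through $a$. The same argument applies to ascents. Thus, if
$q^\sigma(v)$ is admissible, then so is $q^\sigma(v^s)$. Since $n\ge1$,
the map $q^\sigma(e^\sigma)$ is admissible. Therefore $v\mapsto v^s$
contracts our set to the point $e^\sigma$.
\end{proof}

To combine these lemmas we have to know that our spaces are tame. We use
the classical fact that a function with few sign changes is detected by
few moments.

\begin{lemma}\label{l:semialg}
The space $\Gamma_n$ can be identified with a compact semialgebraic set
in such a way that the maps $q^\pm$ and the sets $X^\pm$ are
semialgebraic. In particular, $\A_S$ is an ANR.
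\end{lemma}

\begin{proof}
Assign to $\gamma\in\Gamma_n$ the moments $\int_0^1t^j\gamma(t)\,dt$,
$0\le j\le2n+1$. If $\gamma\ne\widetilde\gamma$, then
$\gamma-\widetilde\gamma$ has at most $2n+1$ linear pieces, and hence at
most $2n+1$ sign changes. So there is a polynomial $P$ of degree at most
$2n+1$ with $\int P\,(\gamma-\widetilde\gamma)>0$. Thus the moment map
is injective. As $\Gamma_n=q^+(Q^+)\cup q^-(Q^-)$ is compact, this map
is an embedding. The moments of $q^\sigma(v)$ are rational functions of
$v\in Q^\sigma$. The modality of $q^\sigma(v)$ is determined by which
consecutive terms of $v$ are equal. Admissibility is a first-order
condition on $v$, as we saw in the proof of Lemma~\ref{l:raise}. The
lemma follows.
\end{proof}

\begin{theorem}[First claim of Main Theorem]\label{t:1st}
If $S$ has $k$ elements, then $\T_S$ is homotopy equivalent to
$\Sph^{k-1}$.
\end{theorem}

\begin{proof}
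By Proposition~\ref{p:LA} and Corollary~\ref{c:TL} it is enough to prove
this for $\A_S$. Take a semialgebraic triangulation of $\Gamma_n$ in
which $X^+$ and $X^-$ are unions of open simplices. For a union $Z$ of
open simplices, let $Z^*$ be the full subcomplex of the barycentric
subdivision spanned by the barycenters that lie in $Z$. Then $Z^*$ is a
deformation retract of $Z$: one shrinks to zero the barycentric
coordinates corresponding to the other vertices. Since the sets $X^\pm$
are closed in their union, \eqref{e:cover} gives
\begin{equation}\label{e:cores}
(X^+)^*\cup(X^-)^*=\A_S^*,\qquad
(X^+)^*\cap(X^-)^*=\A_{S\sm\{n\}}^* .
\end{equation}

The set $Y=(q^\sigma)^{-1}((X^\sigma)^*)$ and the fibers of $q^\sigma$
are compact semialgebraic sets, so they are polyhedra. By
Lemma~\ref{l:fibers} and Theorem~\ref{t:vietoris}, the map
$q^\sigma:Y\to(X^\sigma)^*$ is a homotopy equivalence. Hence so is
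$q^\sigma:Y\to X^\sigma$. However, the latter map factors through the
contractible set from Lemma~\ref{l:raise}. It follows that $X^\sigma$
and $(X^\sigma)^*$ are contractible.

If $k=1$, then $\A_S$ is the disjoint union of two closed contractible
sets, so it is homotopy equivalent to $\Sph^0$. A union of two
contractible subcomplexes is homotopy equivalent to the suspension of
their intersection. So, for $k>1$, by \eqref{e:cores} the space $\A_S$
is homotopy equivalent to the suspension of $\A_{S\sm\{n\}}$. Induction
on $k$ completes the proof.
\end{proof}

For the second claim we will verify the assumptions of
Theorem~\ref{t:tor}. This is also the route taken in \cite{hly20} for
the space of all transitive maps, but here the approximations must not
change the modality. We will obtain them by conjugation. Let
\[
\omega_f(r)=\max\{|f(x)-f(y)|:|x-y|\le r\}
\]
be the modulus of continuity of $f$.

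\begin{lemma}\label{l:steep}
Let $\K\subset\T_S$ be compact and let $r>0$. Then there is $u\in\Hom$
with the following property. If $f\in\K$, $\delta\in(0,1)$ and
$h=(1-\delta)\,\id+\delta u$, then the map $g=h\circ f\circ h^{-1}$
satisfies $\omega_g(r)\ge\delta/3$.
\end{lemma}

\begin{proof}
Put $P=\{1/3,2/3\}$. Say that $f$ \emph{crosses} $a$ at $x$ if $f-a$
changes sign at $x$. We claim that every $f\in\T_S$ crosses some element
of $P$ at a point outside $P$. Since $f$ is surjective and piecewise
monotone, it crosses both elements of $P$. If all these crossings occur
in $P$, then $f$ permutes $P$, and neither $f-1/3$ nor $f-2/3$ changes
sign in $(1/3,2/3)$. But then $[1/3,2/3]$ is invariant, which
contradicts transitivity.

Thus, for each $f\in\K$ there is a closed interval $J$ of length less
than $r$, disjoint from $P$, such that $f(J)$ contains an element of $P$
in its interior. The images of $J$ under all maps close to $f$ contain a
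common neighborhood of this element. By compactness there are disjoint
closed intervals $D_1$ and $D_2$ around the elements of $P$ with the
following property. For each $f\in\K$ some interval $J$ of length less
than $r$ is disjoint from $D_1\cup D_2$, and $f(J)$ contains one of the
intervals $D_i$.

Choose $u\in\Hom$ with slope $1/3$ outside $D_1\cup D_2$ and such that
both intervals $u(D_i)$ have length at least $1/3$. Then $h(J)$ has
length less than $r$. Its image under $g$ contains $h(D_i)$, which has
length at least $\delta/3$.
\end{proof}

\begin{theorem}[Second claim of Main Theorem]\label{t:2nd}
If $S$ has $k$ elements, then $\T_S$ is homeomorphic to
$\Sph^{k-1}\times\ell_2$.
\end{theorem}

\begin{proof}
The space $\T_S$ is separable. By Lemma~\ref{l:semialg} and the
convexity of $\Hom$, the space $\A_S\times\Hom$ is an ANR. Hence, by
Proposition~\ref{p:LA} and Corollary~\ref{c:TL}, so are $\Leb_S$ and
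$\T_S$.

Transitive maps form a $G_\delta$ subset of $\C$. A uniform limit of
maps of modality at most $m$ is weakly monotone on each of at most $m+1$
intervals covering $I$. A transitive map is not constant on any
nondegenerate interval. Therefore $\T_1\cup\dots\cup\T_m$ is closed in
the space of transitive maps for every $m$. It follows that $\T_S$ is a
$G_\delta$ subset of $\C$, so it is completely metrizable.

Now let $\varepsilon$ and $\K_1,\K_2,\dots$ be as in
Theorem~\ref{t:tor}. For $f\in\T_S$ let $\delta(f)\in(0,1)$ be the
unique solution of the equation
\[
\delta+\omega_f(\delta)=\tfrac12\min\{\varepsilon(f),1\}.
\]
The left-hand side is continuous in $(f,\delta)$ and strictly increasing
in $\delta$, so $\delta(f)$ depends continuously on $f$. If $h\in\Hom$
and $\|h-\id\|\le\delta(f)$, then
\[
\|h\circ f\circ h^{-1}-f\|\le\delta(f)+\omega_f(\delta(f))
<\varepsilon(f).
\]

We define the maps $G_j$ by induction. Choose $r_j\in(0,1/j)$ so small
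that $\omega_g(r_j)<\frac13\min_{\K_j}\delta$ for all $g$ in the compact
set $\bigcup_{i<j}G_i(\K_i)$. Let $u_j$ be given by Lemma~\ref{l:steep}
for $\K_j$ and $r_j$. For $f\in\K_j$ put
\[
G_j(f)=h\circ f\circ h^{-1},\quad\text{where}\quad
h=(1-\delta(f))\,\id+\delta(f)u_j .
\]
Then $G_j:\K_j\to\T_S$ is continuous, $\|G_j(f)-f\|<\varepsilon(f)$, and
\begin{equation}\label{e:osc}
\omega_{G_j(f)}(r_j)\ge\delta(f)/3 .
\end{equation}
By the choice of $r_j$, the compact sets $G_j(\K_j)$ are pairwise
disjoint.

Suppose that their family is not discrete. Then there are
$j_l\to\infty$ and $f_l\in\K_{j_l}$ such that the maps
$g_l=G_{j_l}(f_l)$ converge to some $g\in\T_S$. These maps are
equicontinuous, so $\delta(f_l)\to0$ by \eqref{e:osc}. Hence the
conjugacies between $f_l$ and $g_l$ tend to the identity, and
$f_l\to g$. But then $\delta(f_l)\to\delta(g)>0$, a contradiction.

By Theorem~\ref{t:tor}, $\T_S$ is an $\ell_2$-manifold. By
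Theorem~\ref{t:1st} it is homotopy equivalent to the $\ell_2$-manifold
$\Sph^{k-1}\times\ell_2$. Hence these two spaces are homeomorphic.
\end{proof}

We finish with applications to two related spaces.

\begin{corollary}\label{c:exact}
If $S$ has $k$ elements, then the space of exact maps with modality in
$S$ is also homeomorphic to $\Sph^{k-1}\times\ell_2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:exact}, a map from $\T_S$ is not exact if and only if
it exchanges $[0,c]$ and $[c,1]$ for some $c\in(0,1)$. This condition is
closed in $\T_S$, since a limit of such maps with $c$ tending to $0$ or
$1$ is constant. So our space is open in $\T_S$, and therefore it is an
$\ell_2$-manifold.

If the map preserves $\lambda$, then necessarily $c=1/2$. By
\eqref{e:noasc}, a map from $\Leb_S$ is exact if and only if it ascends
through $1/2$. The deformation in Corollary~\ref{c:TL} preserves
exactness. The deformations in Proposition~\ref{p:LA} and
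Lemma~\ref{l:raise} preserve ascents through $1/2$. Hence the proof of
Theorem~\ref{t:1st} applies with (A2) required also for $a=1/2$. It
remains to use the last statement of Theorem~\ref{t:tor}.
\end{proof}

\begin{corollary}\label{c:slope}
The transitive maps of constant slope and modality $n$ form a space with
two components, and both of them are contractible.
\end{corollary}

\begin{proof}
Every $f\in\T_n$ is conjugate by an element of $\Hom$ to a unique map of
constant slope, and this map depends continuously on $f\in\T_n$
\cite{am15,mr19}. We get a retraction of $\T_n$ onto the space in
question, which preserves the sign. The two components of $\T_n$
correspond to the two signs, and a retract of a contractible space is
contractible.
\end{proof}

\begin{thebibliography}{KMS16}

\bibitem[AM15]{am15} Ll.~Alsed\`a and M.~Misiurewicz,
\emph{Semiconjugacy to a map of a constant slope}, Discrete Contin. Dyn.
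Syst. Ser. B \textbf{20} (2015), 3403--3413.

\bibitem[BM85a]{bm85a} M.~Barge and J.~Martin, \emph{Chaos, periodicity,
and snakelike continua}, Trans. Amer. Math. Soc. \textbf{289} (1985),
355--365.

\bibitem[BM85b]{bm85b} M.~Barge and J.~Martin, \emph{Dense periodicity
on the interval}, Proc. Amer. Math. Soc. \textbf{94} (1985), 731--735.

\bibitem[BT20]{bt20} J.~Bobok and S.~Troubetzkoy, \emph{Typical
properties of interval maps preserving the Lebesgue measure},
Nonlinearity \textbf{33} (2020), 6461--6501.

\bibitem[BCR98]{bcr98} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real
algebraic geometry}, Springer, 1998.

\bibitem[CM86]{cm86} E.~M.~Coven and I.~Mulvey, \emph{Transitivity and
the centre for maps of the circle}, Ergodic Theory Dynam. Systems
\textbf{6} (1986), 1--8.

\bibitem[FLYY]{flyy} X.~Fan, J.~Li, Y.~Yang and Z.~Yang, \emph{Subspaces
of interval maps related to the topological entropy}, arXiv:1910.00154.

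\bibitem[HLY20]{hly20} Z.~He, J.~Li and Z.~Yang, \emph{The topological
structure of function space of transitive maps}, Topology Appl.
\textbf{275} (2020); arXiv:2006.09608.

\bibitem[Hen70]{hen70} D.~W.~Henderson, \emph{Infinite-dimensional
manifolds are open subsets of Hilbert space}, Topology \textbf{9}
(1970), 25--33.

\bibitem[Hu65]{hu65} S.-T.~Hu, \emph{Theory of retracts}, Wayne State
University Press, 1965.

\bibitem[KMS15]{kms15} S.~Kolyada, M.~Misiurewicz and L'.~Snoha,
\emph{Spaces of transitive interval maps}, Ergodic Theory Dynam. Systems
\textbf{35} (2015), 2151--2170.

\bibitem[KMS16]{kms16} S.~Kolyada, M.~Misiurewicz and L'.~Snoha,
\emph{Loops of transitive interval maps}, in: Dynamics and numbers,
Contemp. Math. \textbf{669}, Amer. Math. Soc., 2016, 137--154.

\bibitem[Lac69]{lac69} R.~C.~Lacher, \emph{Cell-like mappings. I},
Pacific J. Math. \textbf{30} (1969), 717--731.

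\bibitem[MR19]{mr19} M.~M\'alek and S.~Roth, \emph{Constant slope models
and perturbation}, Israel J. Math. \textbf{230} (2019);
arXiv:1801.08356.

\bibitem[Mic56]{mic56} E.~Michael, \emph{Continuous selections. I}, Ann.
of Math. \textbf{63} (1956), 361--382.

\bibitem[Par66]{par66} W.~Parry, \emph{Symbolic dynamics and
transformations of the unit interval}, Trans. Amer. Math. Soc.
\textbf{122} (1966), 368--378.

\bibitem[Rue17]{rue17} S.~Ruette, \emph{Chaos on the interval},
University Lecture Series \textbf{67}, Amer. Math. Soc., 2017.

\bibitem[Sma57]{sma57} S.~Smale, \emph{A Vietoris mapping theorem for
homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem[Tor81]{tor81} H.~Toru\'nczyk, \emph{Characterizing Hilbert
space topology}, Fund. Math. \textbf{111} (1981), 247--262; correction,
Fund. Math. \textbf{125} (1985), 89--93.

\end{thebibliography}

\end{document}
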